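\documentclass[a4paper,twoside,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}

\title[The Nash map of a quasi-ordinary singularity]
{A short proof that the Nash map of a quasi-ordinary singularity is bijective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gonz\'alez P\'erez's theorem that the Nash map of a
reduced quasi-ordinary hypersurface germ is bijective. The proof needs no
description of the singular locus, and so it also applies to quasi-ordinary
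singularities of any embedding dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Nash \cite{Nash} attached an essential divisor to each maximal irreducible
family of arcs through the singular locus of a variety. He proved that the
resulting {\em Nash map} is injective and asked whether it is onto. It is onto
for surfaces, by a theorem of Fern\'andez de Bobadilla and Pe Pereira
\cite{FP}. Counterexamples were found by Ishii and Koll\'ar in dimension four
\cite{IK} and by de Fernex in dimension three \cite{dF}.

In arbitrary dimension the answer is positive for normal toric varieties
(Ishii and Koll\'ar \cite{IK}), for pretoric varieties (Ishii \cite{I1}), and
for pairs consisting of a toric variety and an invariant closed set (Petrov
\cite{Petrov}). For quasi-ordinary hypersurfaces, Ishii \cite{I2} settled the
local problem, about arcs through a fixed point. Gonz\'alez P\'erez \cite{GP2}
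then proved that the Nash map of every reduced quasi-ordinary hypersurface germ
$X$ is bijective.

The proof in \cite{GP2}, the only one we know of, has four stages. First,
Lipman's description of $\Sing X$ by characteristic monomials \cite{Lipman}
shows that its preimage in the toric normalization is torus invariant (the
monomiality of the Jacobian ideal, see \cite{GP3}, is another way to this
fact). Second, resolutions constructed in \cite{I1} bound the essential
divisors of an invariant pair by a finite list. Third, orbits in the toric arc
space provide a Nash component for each member of the list, following
\cite{I1,I2}. Last, a reducible germ is split into one pair for each branch.

In this Note we prove the theorem (Theorem \ref{main}) without invariance,
pairs or orbits of arcs, and without listing either side of the Nash map. Let
$E$ be an essential divisor. For any germ there is a divisor $F$ in the image
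of the Nash map with $\ord_F\le\ord_E$, and the conductor carries this
inequality over to the normalization $\bar X$ (Lemma \ref{below}). If $\bar X$
is regular at the generic point of the center of $E$, this already forces $F=E$
(Lemma \ref{regular}), whatever the shape of $\Sing X$. Otherwise, since the
cones that define $\bar X$ are {\em simplicial}, the vector
$(\ord_E x_1,\dots,\ord_E x_d)$ is irreducible in its semigroup (Proposition
\ref{irred}). It is therefore also the vector of $F$, and again $F=E$.

Several ingredients are borrowed. Comparing families of arcs through orders of
functions is the valuative criterion of Reguera \cite{Reguera} and Pl\'enat
\cite{Plenat}, also used in \cite{IK}. Placing a reducible vector inside a
regular two-dimensional cone is an idea of Bouvier and Gonzalez-Sprinberg
\cite{BGS}, adapted to the Nash problem in \cite[Lemma 3.15]{IK}. The toric
form of the normalization is in \cite{GP1,PP}. We prove what we need of all
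three. Apart from textbook algebra and toric geometry, the proof of Theorem
\ref{main} quotes only the Jung--Abhyankar theorem and the two results on which
the Nash problem itself rests: resolution of singularities and Nash's
construction of his injective map.

In the last section we note that the same proof covers quasi-ordinary
singularities which are not hypersurfaces (Corollary \ref{general}). An example
shows that for these the invariance used in \cite{GP2} can fail.

\section{Basic facts on arcs and essential divisors} \label{arcs}

Let $k$ be an algebraically closed field of characteristic zero. A {\em germ}
is a scheme $X=\Spec\cO$, where $\cO$ is a reduced equidimensional complete
Noetherian local $k$-algebra with residue field $k$. It may be reducible. Its
normalization $\bar X=\Spec\bar\cO$ is finite over $X$.

A {\em model} of $X$ is a reduced scheme $W$ with a proper birational morphism
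$W\to X$ which is an isomorphism over $X\setminus\Sing X$. We write
$B_W\subset W$ for the preimage of $\Sing X$. A {\em resolution} is a regular
model. By Hironaka's theorem (\cite{Hironaka}, see also \cite{Temkin}), for
every model $W$ there is a resolution $Y$ with an $X$-morphism $Y\to W$ which
is an isomorphism over the regular locus of $W$.

A {\em divisor over $X$} is a prime divisor $E$ on a normal scheme proper and
birational over $X$. We identify it with its valuation $\ord_E$, and we put
$\ord_E h=\infty$ if $h$ vanishes on the component over which $E$ lies. We
write $c_W(E)$ for the generic point of the center of $E$ on a model $W$. In an
affine open set containing it, $c_W(E)$ is the prime ideal
$\{h\mid \ord_E h>0\}$. The divisor $E$ is {\em essential} if, for every
resolution $Y$, the point $c_Y(E)$ is a generic point of $B_Y$, that is, the
generic point of one of its irreducible components.

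An {\em arc} is a $k$-morphism $\alpha:\Spec K[[t]]\to X$, where $K\supset k$
is a field. Its {\em origin} is the image of the closed point. Arcs are the
field-valued points of a scheme $X_\infty$, on which the coefficients of
$\alpha^*h$ are regular functions for each $h\in\cO$. Consider the closed set
of arcs with origin in $\Sing X$. Its irreducible components not contained in
$(\Sing X)_\infty$ are the {\em Nash components}.

The Nash map is defined as follows (\cite{Nash}, \cite[Theorem 2.15]{IK}; for
germs see \cite[\S 2]{I2}). Take a resolution $Y$ such that $B_Y$ is a union of
regular divisors. The generic arc of a Nash component $C$ lifts to an arc on
$Y$ whose origin is the generic point of a component $F$ of $B_Y$. The divisor
$F$ is essential, and the {\em Nash map} $C\mapsto F$ is injective.

The two lemmas of this section hold for every germ.

\begin{Lem} \label{below}
For every essential divisor $E$ there is a divisor $F$ in the image of the Nash
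map such that $\ord_F h\le\ord_E h$ for all $h\in\bar\cO$.
\end{Lem}

\begin{proof}
The completion of the valuation ring of $E$ is $k$-isomorphic to $K[[t]]$ for
some field $K$. This gives an arc $\alpha$ with $\ord_t\alpha^*h=\ord_E h$ for
$h\in\cO$. Its origin lies in $\Sing X$ and its generic point does not, so
$\alpha$ belongs to a Nash component $C$. Let $\beta$ be the generic arc of
$C$, and let $F$ be the image of $C$ under the Nash map. For $h\in\cO$ we have
\[
\ord_F h\ \le\ \ord_t\beta^*h\ \le\ \ord_t\alpha^*h\ =\ \ord_E h .
\]
The first inequality holds because $\beta^*$ factors through a local
homomorphism defined on the valuation ring of $F$. The second holds because a
coefficient which vanishes at $\beta$ vanishes on all of $C$.

Now let $h\in\bar\cO$. Choose a nonzerodivisor $g\in\cO$ with
$g\bar\cO\subset\cO$. For every $n\ge1$ we have $gh^n\in\cO$, hence
\[
n\ord_F h\ \le\ \ord_F(gh^n)\ \le\ \ord_E g+n\ord_E h .
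\]
Since $\ord_E g$ is finite, it remains to divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{Lem} \label{regular}
Let $E$ be an essential divisor and $W$ a model which is regular at the point
$\xi=c_W(E)$. Then:
\begin{enumerate}
\item[(i)] $\xi$ is a generic point of $B_W$;
\item[(ii)] $E$ is the only essential divisor whose center on $W$ contains
$\xi$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), apply the definition of an essential divisor to a resolution $Y\to W$
which is an isomorphism over a neighborhood of $\xi$.

For (ii) we use a standard blow-up (cf.\ \cite[\S 2]{I2}). Let $F$ be an
essential divisor whose center contains $\xi$. This center lies in $B_W$, so
$c_W(F)=\xi$ by (i). Blowing up the closure of $\xi$ gives a model $W'$. Its
fiber $P$ over $\xi$ is a projective space, possibly a point, and $W'$ is
regular along $P$. The points $c_{W'}(E)$ and $c_{W'}(F)$ lie in
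$P\subset B_{W'}$, so by (i) both are the generic point of $P$. The local ring
of $W'$ at that point is a discrete valuation ring. It is dominated by the
valuation rings of $E$ and $F$, hence equal to both.
\end{proof}

\section{Simplicial cones: notations and a subdivision lemma} \label{cones}

We refer to \cite{CLS} for toric geometry. Let $N$ and $M$ be dual lattices of
rank $d$. A strictly convex rational cone $\tau\subset N_\R$ defines the
variety $Z_\tau=\Spec k[\tau^\vee\cap M]$, with closed orbit $\orb(\tau)$, and
a fan $\Sigma$ defines a variety $Z_\Sigma$. The cone $\tau$ is {\em regular}
if its primitive generators are part of a basis of $N$. In that case $Z_\tau$
is regular; otherwise it is singular along $\orb(\tau)$.

Fix a simplicial cone $\sigma$ of dimension $d$, with primitive generators
$e_1,\dots,e_d$, and put
\[
\Lambda=\Z e_1+\dots+\Z e_d,\qquad
S=\{v\in\sigma\cap N\mid v\text{ lies in no regular face of }\sigma\}.
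\]
The set $S$ does not contain $0$, and it has the following two properties.
\begin{enumerate}
\item[(S1)] A vector of $\sigma\cap N$ which is not in $S$ is a combination of
the $e_i$ with nonnegative integer coefficients. In particular it is in
$\Lambda$.
\item[(S2)] If $a\in S$, $\lambda>0$, $u\in\sigma$ and $\lambda a+u\in N$, then
$\lambda a+u\in S$. Indeed, a face containing $\lambda a+u$ contains $a$.
\end{enumerate}
A nonzero vector of $\sigma\cap N$ is {\em reducible} if it is the sum of two
nonzero vectors of $\sigma\cap N$, and {\em irreducible} otherwise.

We call a fan $\Sigma$ subdividing $\sigma$ {\em admissible} if it contains
every regular face of $\sigma$. Then $Z_\Sigma\to Z_\sigma$ is proper,
birational, and an isomorphism over the regular locus. The {\em star
subdivision} of a simplicial fan at a nonzero lattice vector $u$ replaces each
cone $\tau$ containing $u$ by the cones $\gamma+\R_{\ge0}u$, where $\gamma$
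runs over the faces of $\tau$ not containing $u$. The new fan is simplicial. A
star subdivision at $u\in S$ preserves admissibility, since no regular face of
$\sigma$ contains $u$. So does a star subdivision at $e_i$, since it changes
nothing.

The next lemma is a variant of \cite[Th\'eor\`eme 1.10]{BGS} and
\cite[Lemma 3.15]{IK}. We need only one regular cone, and we find it by
minimizing an area.

\begin{Lem} \label{fan}
Let $v\in S$ be reducible. Then $v$ lies in the relative interior of a regular
cone $\tau$ of some admissible fan, and $\tau$ has a primitive generator
$a\in S$ with $a\ne v$.
\end{Lem}

\begin{proof}
If $v$ is not primitive, take the star subdivision of $\sigma$ at $v$ and
$\tau=\R_{\ge0}v$. Assume from now on that $v$ is primitive. Call a
decomposition $v=a+b$ {\em good} if $a\in S$ and
$b\in S\cup\{e_1,\dots,e_d\}$.

Good decompositions exist. Suppose first that $v\in\Lambda$. The smallest face
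of $\sigma$ containing $v$ is not regular, so it contains a nonzero lattice
vector $a=\sum a_ie_i$ with $0\le a_i<1$. The coordinates of $v$ along the
edges of this face are at least $1$, so $b=v-a\in\sigma$. Neither $a$ nor $b$
is in $\Lambda$, so both are in $S$ by (S1). Suppose next that
$v\notin\Lambda$, and write $v$ as a sum of two nonzero vectors of
$\sigma\cap N$. If both are in $S$ we are done. If not, (S1) shows that
$v-e_i\in\sigma$ for some $i$. This vector is not in $\Lambda$, so
$v=(v-e_i)+e_i$ is good.

There are finitely many good decompositions, and in each of them $a$ and $b$
are linearly independent because $v$ is primitive. Choose one for which the
parallelogram spanned by $a$ and $b$ has the least area, for a fixed Euclidean
metric. Suppose that $p=\lambda a+\mu b$ is a nonzero lattice vector with
$0\le\lambda,\mu<1$. Then $v-p\in S$ by (S2). Also $p\in S$. This follows from
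(S2) if $\lambda>0$; and if $\lambda=0$, then $b$ is not primitive, so $b\in S$
and (S2) applies again. Thus $v=p+(v-p)$ is good. But
\[
p\wedge(v-p)=(\lambda-\mu)\,a\wedge b\qquad\text{and}\qquad|\lambda-\mu|<1,
\]
which contradicts minimality. Hence there is no such $p$, and the cone
$\tau=\R_{\ge0}a+\R_{\ge0}b$ is regular, with primitive generators $a$ and $b$.

Take the star subdivision of $\sigma$ at $a$ and then at $b$. The result is
admissible. After the first step $a$ spans an edge of every maximal cone, and
one of these cones contains $b$. So $\tau$ belongs to the fan after the second
step.
\end{proof}

\section{Quasi-ordinary hypersurfaces: the normalization} \label{qo}

Let $R=k[[x_1,\dots,x_d]]$. In this section and the next two, $X$ is a
{\em quasi-ordinary hypersurface} germ. This means that $\cO=R[y]/(f)$ for a
Weierstrass polynomial $f$, possibly reducible, whose discriminant is a
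monomial in $x_1,\dots,x_d$ times a unit. The map $X\to\Spec R$ is \'etale
where the discriminant does not vanish, so
\begin{equation} \label{boundary}
\Sing X\subset\{x_1\cdots x_d=0\}.
\end{equation}
We need nothing more about the position of $\Sing X$. The Jung--Abhyankar
theorem \cite{Abhyankar} states that all the roots of $f$ lie in
$R_n=k[[x_1^{1/n},\dots,x_d^{1/n}]]$ for some $n$. From now on
$\sigma=\R^d_{\ge0}$.

\begin{Lem}[cf.\ \cite{GP1,PP}] \label{normal}
Each connected component $V$ of $\bar X$ is isomorphic over $R$ to
$\Spec k[[\sigma^\vee\cap M]]$, for a lattice $M$ with
$\Z^d\subset M\subset\frac1n\Z^d$.
\end{Lem}

\begin{proof}
The ring of $V$ is the integral closure of $R$ in the function field $L$ of
$V$. The field $L$ is generated over $\Frac R$ by a root of $f$, so it embeds
in $\Frac R_n$. The extension $\Frac R_n/\Frac R$ is Galois, and its group acts
by multiplying the $x_i^{1/n}$ by $n$-th roots of unity. Let $H$ be the
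subgroup with fixed field $L$. As $R_n$ is normal and finite over $R$, the ring
of $V$ is $R_n\cap L=R_n^H$. A series is fixed by $H$ exactly when each of its
monomials is. So we can take
$M=\{m\in\frac1n\Z^d\mid x^m\text{ is fixed by }H\}$.
\end{proof}

Fix such a component $V$. We use the notations of Section \ref{cones} for the
simplicial cone $\sigma$ and the lattice $N$ dual to $M$. If a divisor $E$ has
its center on $V$, the homomorphism $M\to\Z$, $m\mapsto\ord_E x^m$, is given by
the vector
\[
v_E=(\ord_E x_1,\dots,\ord_E x_d)\in\sigma\cap N .
\]
By (\ref{boundary}), we have $v_E\ne0$ if $E$ is essential.

\section{Essential divisors over the singular locus of the normalization}
\label{ess}

The ring of $V$ is the completed local ring of $Z_\sigma$ at its closed orbit.
Hence $V\to Z_\sigma$ is a regular morphism, that is, flat with geometrically
regular fibers \cite[\S 32]{Matsumura}. For an admissible fan $\Sigma$, its
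base change
\[
q:\ V_\Sigma=V\times_{Z_\sigma}Z_\Sigma\longrightarrow Z_\Sigma
\]
is regular too. The source of a regular morphism is regular, or reduced, at a
point exactly when the target is so at the image point
\cite[Theorem 32.2]{Matsumura}. Thus $V_\Sigma$ is reduced, and the proper map
$V_\Sigma\to V$ is an isomorphism over the regular locus of $V$. It is
birational, because the preimage of the torus is dense by flatness. Replacing
$V$ by $V_\Sigma$ in $\bar X$, and keeping the other components, we obtain a
model $W_\Sigma$ of $X$.

Let $E$ have its center on $V$, and let $\tau\in\Sigma$ contain $v_E$ in its
relative interior. For $m\in\tau^\vee\cap M$ we have $\ord_Ex^m\ge0$, with
equality exactly when $m\in\tau^\perp$. This says that
\begin{equation} \label{center}
q\bigl(c_{W_\Sigma}(E)\bigr)\in\orb(\tau)\subset Z_\tau .
\end{equation}
For the fan of faces of $\sigma$, we find that $c_{\bar X}(E)$ is a singular
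point of $\bar X$ if and only if $v_E\in S$.

\begin{Pro} \label{irred}
If $E$ is essential and $v_E\in S$, then $v_E$ is irreducible.
\end{Pro}

\begin{proof}
Suppose that $v_E$ is reducible. Take an admissible fan $\Sigma$, a cone $\tau$
and a vector $a$ as in Lemma \ref{fan}, and put $W=W_\Sigma$ and $\xi=c_W(E)$.
Extend the primitive generators of $\tau$ to a basis of $N$ whose first vector
is $a$. Let $z_1,\dots,z_d$ be the monomials given by the dual basis. They are
coordinates on the regular variety $Z_\tau$.

The divisor $D=\{z_1=0\}\subset Z_\tau$ is the closure of $\orb(\R_{\ge0}a)$.
Since $a\in S$, it maps into $\Sing Z_\sigma$. So $q^{-1}(D)$ maps into
$\Sing V$, and therefore $q^{-1}(D)\subset B_W$. By (\ref{center}), the point
$\xi$ lies in $q^{-1}(D)$ and $W$ is regular at $\xi$. Lemma \ref{regular}(i)
now shows that $\xi$ is a generic point of $q^{-1}(D)$.

The scheme $q^{-1}(D)$ is regular, so $\cO_{W,\xi}/(z_1)$ is a field. Hence
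$\cO_{W,\xi}$ is a discrete valuation ring with uniformizer $z_1$, and
$\ord_Ez_1=1$. By flatness $q(\xi)$ is the generic point of $D$, so
$\ord_Ez_i=0$ for $i\ge2$. Thus $v_E=a$, a contradiction.
\end{proof}

\section{The Nash map of a quasi-ordinary hypersurface} \label{proof}

\begin{The}[Gonz\'alez P\'erez \cite{GP2}] \label{main}
The Nash map of a reduced quasi-ordinary hypersurface germ $X$ is a bijection
from the set of Nash components onto the set of essential divisors.
\end{The}

\begin{proof}
Only surjectivity is in question. Let $E$ be an essential divisor. By Lemma
\ref{below} there is an essential divisor $F$ in the image of the Nash map with
\begin{equation} \label{ineq}
\ord_F h\le\ord_E h\qquad\text{for all }h\in\bar\cO .
\end{equation}
We show that $F=E$. By (\ref{ineq}), the center of $F$ on $\bar X$ contains
$c_{\bar X}(E)$. If $\bar X$ is regular at this point, then $F=E$ by Lemma
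\ref{regular}(ii).

Otherwise, let $V$ be the component of $\bar X$ containing both centers. Then
$v_E\in S$, so $v_E$ is irreducible by Proposition \ref{irred}. We have
$v_E-v_F\in\sigma\cap N$ by (\ref{ineq}), and $v_F\ne0$ by (\ref{boundary}).
Hence $v_F=v_E$.

Let $\Sigma$ be the star subdivision of $\sigma$ at $v_E$, and let
$\tau=\R_{\ge0}v_E$. By (\ref{center}), the regular affine open set
$U=V\times_{Z_\sigma}Z_\tau$ of $W=W_\Sigma$ contains $c_W(E)$ and $c_W(F)$.
Every function on $U$ has the form $hx^m$, with $h$ in the ring of $V$ and
$m\in M$. Since $\ord_F$ and $\ord_E$ agree on monomials, (\ref{ineq}) holds
for all functions on $U$. So the center of $F$ on $W$ contains $c_W(E)$, and
$F=E$ by Lemma \ref{regular}(ii).
\end{proof}

\section{An extension to arbitrary embedding dimension}

A germ $X$ of dimension $d$ is {\em quasi-ordinary} if it has a finite
$k$-morphism to $\Spec R$ which is \'etale over $\{x_1\cdots x_d\ne0\}$.

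\begin{Cor} \label{general}
The Nash map of every quasi-ordinary germ is bijective.
\end{Cor}

\begin{proof}
The polynomial $f$ served only to obtain (\ref{boundary}) and to embed the
function field of each component in some $\Frac R_n$. Here (\ref{boundary})
follows from the definition. The embedding is given by Abhyankar's lemma
\cite[XIII, 5.3]{SGA}: every connected finite \'etale cover of
$\Spec R[1/(x_1\cdots x_d)]$ is dominated by $\Spec R_n[1/(x_1\cdots x_d)]$ for
some $n$. The rest of the proof is unchanged.
\end{proof}

One may also replace $\Sing X$, in the definitions of Section \ref{arcs}, by
any closed set $B$ with $\Sing X\subset B\subset\{x_1\cdots x_d=0\}$. The same
proof then shows that the Nash map of the pair $(X,B)$ (see \cite{Petrov} and
\cite[\S 1]{GP2}) is bijective. This includes the invariant pairs of
\cite{GP2}.

We close with a germ to which Corollary \ref{general} applies although the
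preimage of its singular locus is not invariant. Let $d=3$,
$A=k[[u,x_2,x_3]]$ and $x_1=u^2$, so that $A=R\oplus uR$. Put
\[
I=(x_1,\;x_2^2-x_3^3)R,\qquad \cO=R\oplus uI\subset A .
\]
The rings $\cO$ and $A$ agree after inverting $x_1$. So $X=\Spec\cO$ is
quasi-ordinary, with regular normalization $\Spec A$, and $\Sing X$ is its
non-normal locus. The conductor is $I\oplus uI=IA$. Hence the preimage of
$\Sing X$ is the cuspidal curve $u=x_2^2-x_3^3=0$, which is not a union of
coordinate subspaces in any system of coordinates. In the terminology of
\cite{GP2}, the germ $X$ is analytically pretoric but not strongly analytically
pretoric. The equivalence of these two notions, conjectured at the end of the
arXiv version of that paper, therefore does not hold.

\end{document}
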